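# Low-degree non-vanishing of the equivariant index by analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fukumoto's theorem that the equivariant index of an elliptic operator on a proper cocompact $G$-manifold is non-zero when a topologically trivial $G$-line bundle detects it. We keep the operator fixed, deform the action of $G$ on the compact operators, and observe that the trace of the index is an entire function of the parameter. No index theorem is used. The proof covers $C^*_{\max}(G)$ for all unimodular $G$, and $C^*_r(G)$ when $G$ is also exact. We then deduce from OpenAI's 2026 counterexample to Baum–Connes injectivity that the remaining case of the original statement is false.

## 1. Results

Let $G$ be a second countable, locally compact, unimodular group acting properly, isometrically and cocompactly on a connected Riemannian $n$-manifold $X$. Smoothness of actions includes continuity in $g$ for the local $C^\infty$ topology, which is automatic by [Mo]. Write $(gf)(x)=f(g^{-1}x)$.

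Let $H=H^+\oplus H^-$ be the space of $L^2$-sections of a graded Hermitian $G$-bundle, and let $U$ be the representation of $G$ on $H$. Let
$$A=\begin{pmatrix}0&A_+^*\\ A_+&0\end{pmatrix}$$
be a properly supported, $G$-invariant elliptic operator of order $0$, with class $[A]=[H,U,A]\in KK^G(C_0(X),\mathbb C)$.

Fix $0\le\chi\in C_c^\infty(X)$ with $\int_G (g\chi)^2\,dg=1$. Then $p(g)=\chi\cdot g\chi$ is a projection in the convolution algebra $C_c(G,C_0(X))$. The index, and the pairing with a $G$-bundle $E$, are defined by
$$\mu[A]=[p]\otimes j^G[A]\in K_0(C^*(G)),\qquad \langle [E],[A]\rangle_G=\operatorname{tr}_G\mu([E]\otimes[A]).$$
Here $j^G$ is Kasparov's descent [K] and $\operatorname{tr}_G$ is the canonical trace.

**Theorem 1.** *Assume $H_1(X;\mathbb Z)=0$. Let $E$ be a finite direct sum of smooth Hermitian $G$-line bundles, each with $c_1=0$ in $H^2(X;\mathbb R)$. If $\langle[E],[A]\rangle_G\ne0$, then $\mu[A]$ has infinite order in $K_0(C^*_{\max}G)$. If $G$ is exact, it also has infinite order in $K_0(C^*_rG)$.*

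The main theorem of Fukumoto [F] asserts $\mu[A]\neq0$ under these hypotheses. A remark after it allows either completion, with no exactness assumption. **We do not prove the reduced statement for arbitrary $G$, because it contradicts the following result.**

**Theorem O** (OpenAI [O, Theorem 1.1]). *There are a finitely generated group $\Gamma$, an embedding $\iota:\mathbb Z^2\to\Gamma$ and a class $z\in H^2(B\Gamma;\mathbb Z)$ with $\langle (B\iota)^*z,[T^2]\rangle=1$, such that the assembly map $K_0(B\Gamma)\to K_0(C^*_r\Gamma)$ kills $(B\iota)_*[D]$. Here $D$ is the spin Dirac operator of $T^2$.*

This does not directly contradict [F], since it provides no connected cocompact manifold with $H_1=0$. We construct one for a larger group.

**Theorem 2.** *Theorem O implies that there are a discrete group $G$, a free $G$-manifold $X$, an operator $A$ and a line bundle $E$ as in Theorem 1, with $\langle[E],[A]\rangle_G=\pm1$ and $\mu[A]=0$ in $K_0(C^*_rG)$.*

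The source [O] is a preprint whose proof we have not verified. Theorem 1 is independent of it.

### Earlier work and what is new

The Novikov conjecture for low-degree classes is due to Connes–Gromov–Moscovici [CGM] and Mathai [M]. For free actions of discrete groups, Hanke–Schick [HS] proved non-vanishing in $K_*(C^*_{\max})$. Antonini–Buss–Engel–Siebenand [ABES] extended this, for finitely presented groups, to exact correspondence crossed products. Guo–Mathai [GM] treat related scalar curvature obstructions for proper actions of discrete groups.

The proofs in [HS], [ABES] and [F] share one plan:

1. Build a sequence of almost flat bundles.
2. Glue them into an infinite product bundle.
3. Pass to a flat quotient and use its holonomy.
4. Use an $L^2$-index theorem to see that the twisted index is polynomial in the curvature.

In [F] this also requires a reduction to Dirac operators, a comparison of index maps for central extensions, and Wang's index formula [W].

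Our proof uses none of these constructions, and no connection or characteristic class. It rests on two observations:

- For a fixed operator, the index depends only on the action of $G$ on $\mathcal K(H)$. Twisting by the line bundle moves this action along an explicit path.
- Polynomiality is unnecessary. Analyticity suffices, and it can be read off from a parametrix.

Several ingredients are borrowed. Real powers of a line bundle appear in [G] and [M]. Paths of cocycles are encoded as actions on $C([0,1],\mathcal K)$ in [ELPW]. Our use of exactness is a continuous version of that in [HS] and [ABES].

## 2. Standard facts

Write $\mathcal K=\mathcal K(H)$, and write $\mathcal L^q$ for the Schatten classes. In Sections 2 and 3, either all crossed products are maximal, or $G$ is exact and all are reduced. In both cases $-\rtimes G$ preserves short exact sequences. In the reduced case this is the definition of exactness.

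**(a) The trace.** Let $\alpha$ be a continuous action of $G$ on $\mathcal K$. Since $G$ is unimodular, the convolution algebra $C_c(G,\mathcal L^2)$ is a Hilbert algebra for
$$\langle a,b\rangle=\int_G\operatorname{Tr}(a(g)^*b(g))\,dg.$$
It therefore defines a densely defined, lower semicontinuous trace $\tau$ on $\mathcal K\rtimes_\alpha G$ [D, I.6.2]. For $a,b\in C_c(G,\mathcal L^2)$, the product $ab$ lies in the ideal of definition $\mathfrak m$ of $\tau$, and
$$\tau(ab)=\operatorname{Tr}\big((ab)(e)\big).\tag{1}$$
A dense ideal has the same $K_0$ as the whole algebra [C, III, Appendix C], so $\tau$ induces a homomorphism $K_0(\mathcal K\rtimes_\alpha G)\to\mathbb R$. With $\mathbb C$ in place of $\mathcal K$, this is the definition of $\operatorname{tr}_G$.

**(b) Calderón's formula.** Let $J$ be a $C^*$-algebra and let $p_\pm\in M(J)$ be projections. Suppose that $T\in p_-M(J)p_+$ and $S\in p_+M(J)p_-$ satisfy
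$$R_+:=p_+-ST\in J,\qquad R_-:=p_--TS\in J.$$
Then $T:p_+J\to p_-J$ is Fredholm. Its index is given by the usual formula [C, II.9]:
$$\operatorname{ind}T=\left[\begin{pmatrix}R_+^2&R_+(p_++R_+)S\\ TR_+&p_--R_-^2\end{pmatrix}\right]-\left[\begin{pmatrix}0&0\\0&p_-\end{pmatrix}\right]\in K_0(J).$$
This class is independent of $S$ and natural under quotient maps. Replacing $S$ by $\sum_{k=0}^{q-1}R_+^kS$ replaces $R_\pm$ by $R_\pm^q$. So if $J=\mathcal K\rtimes_\alpha G$ and $R_\pm^q\in\mathfrak m$, then
$$\tau(\operatorname{ind}T)=\tau(R_+^{2q})-\tau(R_-^{2q}).\tag{2}$$

**(c) Local elliptic theory** [S]. The operator $A_+$ has a properly supported parametrix of order $0$. We do not need it to be invariant. For $f\in C_c^\infty(X)$, the commutator $[A_+,f]$ is compactly supported and has order $-1$. Compactly supported operators of order $-1$ lie in $\mathcal L^q$ for $q>n$.

## 3. Proof of Theorem 1

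By additivity we may assume that $E$ is a line bundle.

### Step 1. A path of actions

Since $H_1(X;\mathbb Z)=0$, the universal coefficient theorem shows that $H^1(X;\mathbb Z)=0$ and that $H^2(X;\mathbb Z)\to H^2(X;\mathbb R)$ is injective. So $E$ has a smooth unit section $s$. Define $u_g:X\to U(1)$ by $gs=u_gs$. Then $u_{gh}=u_g\cdot gu_h$.

Fix $x_0\in X$. As $H^1(X;\mathbb Z)=0$, there is a unique smooth real function $\psi_g$ with
$$u_g=u_g(x_0)\,e^{i\psi_g},\qquad \psi_g(x_0)=0 .$$
The map $g\mapsto\psi_g\in C^\infty(X)$ is continuous, because $d\psi_g=-iu_g^{-1}du_g$.

The function $\exp i(\psi_g+g\psi_h-\psi_{gh})$ is constant. Since $X$ is connected, so is $\psi_g+g\psi_h-\psi_{gh}$. Hence $g\mapsto e^{it\psi_g}U_g$ is a projective representation for each real $t$. It is strongly continuous in $(t,g)$, so
$$\alpha^t_g=\operatorname{Ad}\big(e^{it\psi_g}U_g\big),\qquad 0\le t\le1,$$
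defines a continuous action on $C([0,1],\mathcal K)$. Put
$$J=C([0,1],\mathcal K)\rtimes_\alpha G,\qquad J_t=\mathcal K\rtimes_{\alpha^t}G.$$

Bounded operators on $H$ are multipliers of $J$. On multiplication operators we have $\alpha^t_g(f)=gf$ for every $t$. Thus $p$ defines a projection in $M(J)$, which splits as $p_++p_-$ according to the grading. Set
$$T=p_-A_+p_+\in M(J).$$

### Step 2. $T$ is Fredholm, and the trace of its index is entire

Call an operator $B$ *supported in* $Y\subset X$ if $B=1_YB1_Y$. For $1\le q<\infty$, let $\mathcal O_q$ be the space of continuous maps $a:\mathbb C\times G\to\mathcal L^q$ such that:

- $a(t,g)$ is holomorphic in $t$;
- $a(t,g)$ vanishes for $g$ outside one compact subset of $G$;
- all the operators $a(t,g)$ are supported in one compact subset of $X$.

Restricting to $t\in[0,1]$ gives an element of $J$. Products with each other, with $p_\pm$, and with a compactly supported bounded operator $B$ are given by
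$$(ab)(t,h)=\int_G a(t,g)\,\alpha_g^t\big(b(t,g^{-1}h)\big)\,dg,$$
$$(Ba)(t,g)=B\,a(t,g),\qquad (aB)(t,g)=a(t,g)\,\alpha^t_g(B).$$

These formulas make sense for complex $t$, with $\alpha_g^t(B)=e^{it\psi_g}U_gBU_g^*e^{-it\psi_g}$. Indeed, the support conditions let us restrict $e^{\pm it\psi_g}$ to a fixed compact subset of $X$. There these functions are norm continuous in $(t,g)$ and entire in $t$. Also, left and right multiplication by $U_g$ are jointly continuous on $G\times\mathcal L^q$.

It follows that $\mathcal O_q$ is stable under multiplication by $p_\pm$ and $B$ on either side. Hölder's inequality gives
$$\mathcal O_q\,\mathcal O_{q'}\subset\mathcal O_{q''}\qquad\text{when }\ \tfrac1{q''}=\tfrac1q+\tfrac1{q'}\le1.\tag{3}$$

Fix an even integer $q>n$. Let $Q'$ be a parametrix as in (c). Choose $\rho\in C_c^\infty(X)$ with $\rho\chi=\chi$ and $\rho A_+\chi=A_+\chi$. Then $Q=Q'\rho$ is bounded and compactly supported. The operators $(1-QA_+)\chi$ on $H^+$ and $(1-A_+Q)\chi$ on $H^-$ are smoothing and compactly supported. Hence
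$$(1-QA_+)p_+\in\mathcal O_q,\qquad (1-A_+Q)p_-\in\mathcal O_q .$$

Next consider $C=A_+p_+-p_-A_+$. Since $A_+$ commutes with $U_g$,
$$C(t,g)=A_+p(g)-p(g)e^{it\psi_g}A_+e^{-it\psi_g}=\big[A_+,\;p(g)e^{it\psi_g}\big]\,e^{-it\psi_g}.$$
Let $\mathcal F$ be the Fréchet space of smooth functions supported in $\operatorname{supp}\chi$. The map $(t,g)\mapsto p(g)e^{it\psi_g}\in\mathcal F$ is continuous, entire in $t$, and compactly supported in $g$. By (c) and the closed graph theorem, $f\mapsto[A_+,f]$ is continuous from $\mathcal F$ to $\mathcal L^q$. Its values are supported in one compact set, because $A_+$ is properly supported. So $C\in\mathcal O_q$.

Put $S=p_+Qp_-$. Expanding the products gives
$$R_+=p_+-ST=p_+\big((1-QA_+)p_++QC\big)p_+\in\mathcal O_q,$$
$$R_-=p_--TS=p_-\big((1-A_+Q)p_--CQ\big)p_-\in\mathcal O_q .$$
Thus $T$ has an index $\xi\in K_0(J)$. Let $\xi_t\in K_0(J_t)$ be its image under evaluation at $t$.

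By (3), $R_\pm^{q/2}\in\mathcal O_2$, so the images of $R_\pm^q$ in $J_t$ lie in $\mathfrak m$. Formulas (1) and (2) now give
$$\tau(\xi_t)=\operatorname{Tr}R_+^{2q}(t,e)-\operatorname{Tr}R_-^{2q}(t,e)=:I(t),\qquad 0\le t\le 1.$$
Since $R_\pm^{2q}\in\mathcal O_1$, **the function $I$ is entire.**

### Step 3. The two endpoints

The section $s$ identifies $C_0(E)\otimes_{C_0(X)}H$ with $H$, carrying the representation $u_gU_g$. For $f\in C_0(X)$, the operator
$$f(u_gAu_g^*-A)=[fu_g,A]u_g^*+[A,f]$$
is compact and norm continuous in $g$. So $(H,uU,A)$ is an equivariant cycle. The connection condition for a Kasparov product reduces here to compactness of $[A,f]$. The positivity condition is vacuous, since the operator in $[E]$ is $0$. Therefore
$$[E]\otimes[A]=[H,uU,A].$$

Let $W=U$ if $t=0$, and let $W=uU$ if $t=1$. In both cases $\alpha^t=\operatorname{Ad}W$. By definition, $j^G[H,W,A]$ is the module $H\otimes C^*(G)$ with operator $A\otimes1$, on which $a\in C_c(G,C_0(X))$ acts as
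$$\int_G a(g)W_g\otimes\delta_g\,dg .$$
Here $\delta_g$ are the canonical unitary multipliers of $C^*(G)$. The product with $[p]$ is the index of the compression of $A_+\otimes1$ by $p$.

For $a\in C_c(G,\mathcal K)$, the same integral is the standard isomorphism $J_t\cong\mathcal K\otimes C^*(G)$. It sends $T$ to that compression. It sends $\tau$ to $\operatorname{Tr}\otimes\operatorname{tr}_G$, because multiplication by $W_g$ preserves Hilbert–Schmidt inner products. Hence
$$\xi_0=\mu[A],\qquad \xi_1=\mu([E]\otimes[A]),\qquad I(1)=\langle[E],[A]\rangle_G .$$

### Step 4. Conclusion

Suppose that $k\,\mu[A]=0$ for some integer $k\ge1$. By exactness, the kernel of $J\to J_0$ is $C_0((0,1],\mathcal K)\rtimes G$. So $k\xi$ comes from $K_0$ of this ideal.

The ideal is the closure of the increasing union of the ideals $C_0((\varepsilon,1],\mathcal K)\rtimes G$ with $\varepsilon>0$. By continuity of $K_0$, the class $k\xi$ comes from one of them. Therefore $k\xi_t=0$, and so $I(t)=0$, for $0\le t\le\varepsilon$.

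Since $I$ is entire, $\langle[E],[A]\rangle_G=I(1)=0$. This contradicts the hypothesis. ∎

## 4. Proof of Theorem 2

A group has type $FP_2$ exactly when it is the quotient of a finitely presented group by a perfect normal subgroup (see [Le, Proposition 2.1]). Adding finitely many generators and relations preserves this property. To see this, add them to the finitely presented group as well. The new kernel is the normal closure of the image of the old one, so it is perfect.

We use Leary's theorem that every countable group embeds in a group of type $FP_2$ [Le, Theorem 1.1]. The next lemma combines it with Higman's rope trick, as in [Le, Lemma 2.2], arranged so that a central element stays central. Centre-preserving embeddings of recursively presented groups appear in [OH].

**Lemma.** *Let $\Gamma$ be finitely generated and let $z\in H^2(\Gamma;\mathbb Z)$. Then $\Gamma$ embeds in a group $G$ of type $FP_2$ so that $z$ is the restriction of a class $\hat z\in H^2(G;\mathbb Z)$.*

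*Proof.* Let $\tilde\Gamma$ be the central extension of $\Gamma$ by $\langle\zeta\rangle\cong\mathbb Z$ with class $z$. Write $\tilde\Gamma=F/N$, where $F$ is free on finitely many letters $x_i$. Let $F'$ be a second copy of $F$, and put $\Lambda=F*_NF'$. Let $\phi:\Lambda\to\tilde\Gamma$ be the quotient map on $F$ and trivial on $F'$. Embed $\Lambda$ in a group $P$ of type $FP_2$.

The map $(l,\zeta^k)\mapsto(l,\phi(l)\zeta^k)$ is an injective homomorphism $\Lambda\times\langle\zeta\rangle\to P\times\tilde\Gamma$. So we may form the HNN extension
$$\tilde G=\big\langle P\times\tilde\Gamma,\ v\ \big|\ v(l,\zeta^k)v^{-1}=(l,\phi(l)\zeta^k)\ \ (l\in\Lambda,\ k\in\mathbb Z)\big\rangle .$$
It contains $\tilde\Gamma$, and $\zeta$ is central in it. Hence $G=\tilde G/\langle\zeta\rangle$ contains $\Gamma$, and the class $\hat z$ of the extension $\tilde G\to G$ restricts to $z$.

It remains to show that $G$ has type $FP_2$. For $w\in F$, write $\bar w$ for the same word in new letters $\bar x_i$. Let $w_\zeta\in F$ represent $\zeta$. Then $G$ is obtained from $P$ by adding the generators $v,\bar x_i$, the relations $\bar w=1$ for $w\in N$, and the finitely many relations
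$$[\bar x_i,y]=1,\qquad vx_iv^{-1}=x_i\bar x_i,\qquad vx_i'v^{-1}=x_i',\qquad \bar w_\zeta=1.$$
Here $y$ runs over a finite generating set of $P$.

The relations $\bar w=1$ are redundant. For $w\in N$ we have $w=w'$ in $P$, so the displayed relations give
$$w\bar w=vwv^{-1}=vw'v^{-1}=w'=w.$$
Thus only finitely many generators and relations have been added to $P$. ∎

*Proof of Theorem 2.* Apply the lemma to the pair $(\Gamma,z)$ of Theorem O. Write $G=\Pi/K$ with $\Pi$ finitely presented and $K$ perfect. Lift the two generators of $\iota(\mathbb Z^2)$ to $\Pi$. Their commutator lies in $K$, so after adding one relation to $\Pi$ we may assume that they commute.

Choose a closed connected Riemannian manifold $M$ with $\pi_1M=\Pi$. The commuting lifts give a map $f:T^2\to M$. Put $X=\widetilde M/K$. This is a connected $G$-cover of $M$, and
$$H_1(X;\mathbb Z)=K/[K,K]=0.$$
Let $\nu:M\to BG$ classify this cover. Then $\nu f$ is homotopic to the composite $T^2\to B\Gamma\to BG$.

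Let $\ell\to M$ be a Hermitian line bundle with $c_1(\ell)=\nu^*\hat z$, and let $E$ be its lift to $X$. The map $X\to BG$ factors through $EG$, so $c_1(E)=0$.

Every class in $K_0(M)$ is represented by an elliptic pseudodifferential operator of order $0$, by the Poincaré duality $K^0(T^*M)\cong K_0(M)$ [K, §4]. Represent $f_*[D]$ by such an operator, with kernel supported close to the diagonal. Let $A$ be its lift to $X$.

The reduced index $\mu[A]$ is the image of $\nu_*f_*[D]$ under assembly [La]. By naturality, it is the image under $K_0(C_r^*\Gamma)\to K_0(C^*_rG)$ of the assembly of $(B\iota)_*[D]$. By Theorem O this is zero. On the other hand, Atiyah's $L^2$-index theorem [At] gives
$$\langle[E],[A]\rangle_G=\langle[\ell],f_*[D]\rangle=\operatorname{ind}D_{f^*\ell}=\pm\langle(B\iota)^*z,[T^2]\rangle=\pm1 .\qquad ∎$$

## 5. Two remarks on the original statement

**A gap in the original argument.** Section 6 of [F] lets an extension of $G$ by $U(1)^{\mathbb N}$, with the product topology, act on a bundle with fibre $\ell^\infty(\mathbb N)$. This action is not continuous. The element with $-1$ in place $k$ and $1$ elsewhere tends to the identity as $k\to\infty$, but it moves $(1,1,\dots)$ by distance $2$. So the bundle does not define the equivariant $KK$-class used there, for either completion. Section 3 does not need this bundle.

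**Connectedness.** The base-point normalisation in [F] tacitly assumes that $X$ is connected, and this is necessary. Let $G=\mathbb Z^3\rtimes_\theta\mathbb Z$, where $\theta$ fixes $e_1,e_2$ and sends $e_3$ to $e_3+e_2$. In $K_0(C^*\mathbb Z^3)=\mathbb Z\oplus\bigwedge^2\mathbb Z^3$, the Bott class $e_1\wedge e_2$ equals $(\theta_*-1)(e_1\wedge e_3)$, so it vanishes in $K_0(C^*G)$. The Dirac operator on the disconnected cover $G\times_{\mathbb Z^2}\mathbb R^2$ of $T^2$ therefore has index zero. Yet it pairs to $\pm1$ with the lift of a line bundle of degree one.
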